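\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\title{Direct decoding of the Pascal adic system with an arbitrary ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frick, Petersen, and Shields proved that, however the edges of the Pascal graph are ordered, the coding of adic orbits by the first three edges is essentially faithful. We give a short proof that recovers a path directly from its coding, one level at a time, by an explicit local rule. The proof also covers orbits that are continued through maximal and minimal paths. We show in addition that the first two edges suffice.
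\end{abstract}

\maketitle

\section{Introduction}

An adic, or Bratteli-Vershik, system can be studied as a subshift when its paths can be told apart by watching a fixed number of initial edges along their orbits. Such a coding is called \emph{essentially faithful} if it is one-to-one outside a set that is negligible for the fully supported invariant measures. Downarowicz and Maass \cite{DM} showed that a minimal system of finite topological rank has a faithful coding unless it is an odometer. The corresponding property of substitutions is recognizability, which goes back to Moss\'e \cite{Mosse} and was extended to sequences of morphisms by Berth\'e, Steiner, Thuswaldner, and Yassawi \cite{BSTY}. These results do not apply to the Pascal graph, whose levels have unbounded size and whose morphisms send $n+2$ letters to words on $n+1$ letters.

M\'ela and Petersen \cite{MP} proved that the first edge gives an essentially faithful coding of the Pascal system with the left-right ordering, and Frick \cite{Frick} extended this to a larger family. Frick, Petersen, and Shields \cite[Theorem 3.4]{FPS17} proved that the first three edges suffice for \emph{every} ordering of the Pascal graph. They take two orbits with the same coding and follow them through a series of cases, depending on where the paths separate and which edges are maximal or minimal. The same authors later treated all diagrams of polynomial shape, for paths with dense two-sided orbits \cite{FPS24}. The introduction of that paper outlines the resulting argument for the Pascal graph, and this outline is the simplest earlier proof that we know. It too starts from two orbits with the same coding. From a place where they separate it builds a chain of vertices reaching across an entire level, shows that the two orbits visit alternate vertices of the chain, and finds a contradiction at the next level.

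Here we prove the theorem of \cite{FPS17} (Theorem \ref{thm:main}) by decoding a single sequence, so that there are no orbits to compare and no chain to build. The vertices visited at level $n+1$ cut the sequence of vertices visited at level $n$ into words of length one or two. Away from the sides of the graph, an occurrence of one of these words is a piece of the cutting exactly when it is not overlapped on both sides by other such occurrences (Lemma \ref{lem:flank}). This holds because a word made of two different letters cannot overlap itself. The pieces near the sides are then found by elimination.

Working level by level is standard in the study of recognizability, and the idea of appealing to level $n+2$ to settle level $n+1$ is already in \cite{FPS24}, where it supplies the final contradiction. Our contribution is the overlap test and the direct proof that it gives. No result from the papers above is used.

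The final section, which is not needed for the main theorem, contains examples, an explicit decoding window, and a proof that two edges are enough for the orbits considered in \cite{FPS17}.

\section{The Pascal system and its factoring schemes}

The Pascal graph has vertices $(x,y)$, where $x,y\geq 0$ are integers, and edges from $(x,y)$ to $(x+1,y)$ and to $(x,y+1)$. The \emph{level} of $(x,y)$ is $x+y$, and $(x,y)$ is \emph{interior} if $x,y\geq 1$. When the level $n$ is understood we write $j$ for the vertex $(n-j,j)$.

Fix an \emph{ordering} $\xi$, that is, an order on the two edges entering each interior vertex. Let $\tau_n(j)$ be the word that lists, in increasing order of the edges, the sources of the edges entering the vertex $j$ of level $n+1$. Thus
\begin{equation}
\tau_n(0)=0,\qquad \tau_n(n+1)=n,\qquad
\tau_n(j)=(j-1,\,j)\ \text{ or }\ (j,\,j-1)\quad (1\leq j\leq n).
\end{equation}

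Let $X$ be the space of infinite paths from the root $(0,0)$, and write $\gamma|k$ for the first $k$ edges of a path $\gamma$. Two finite paths from the root to the same vertex, or two infinite paths that eventually coincide, are compared at the last edge where they differ. A path is \emph{maximal} or \emph{minimal} if all its edges are. The adic transformation $T$ sends each nonmaximal path to its successor. It is a bijection of $X\setminus X'$, where $X'$ is the set of paths whose edges are eventually all maximal or eventually all minimal.

We let $T$ fix the two \emph{boundary paths}, which stay on $x=0$ and on $y=0$, and we let $X^*$ consist of $X\setminus X'$ together with these two paths. The \emph{$k$-coding} of $\gamma\in X^*$ is the sequence $\big((T^t\gamma)|k\big)_{t\in\Z}$. A measure on $X$ is \emph{invariant} if it gives equal mass to any two cylinder sets whose defining paths end at the same vertex. The following fact is standard (compare \cite[Proposition 2.1]{FPS17}).

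\begin{prop}\label{prop:measure}
The set $X^*$ has full measure for every invariant probability measure.
\end{prop}

\begin{proof}
At least $n$ paths lead from the root to each interior vertex of level $n$, and only one of them is minimal. So the set of minimal paths in $X$ whose vertex at level $n$ is interior has measure at most $1/n$. These sets increase with $n$, so they are all null. The same holds for maximal paths. Every path outside $X^*$ comes from a path in one of these null sets by one of countably many measure-preserving changes of initial segment.
\end{proof}

The theorem of \cite{FPS17} also covers orbits that are continued through maximal and minimal paths by means of a consistent factoring scheme. We describe such schemes by nested partitions, in the manner of the arrays of \cite{DM}. A \emph{scheme} $F=(F_n)_{n\geq 0}$ is a sequence of partitions of $\Z$ into finite intervals, each interval of $F_n$ being labeled by a vertex of level $n$, such that
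\begin{enumerate}
\item the intervals of $F_0$ are single points;
\item each interval of $F_{n+1}$ with label $j$ is a union of intervals of $F_n$ whose labels, from left to right, spell $\tau_n(j)$.
\end{enumerate}
The labels of the intervals that contain $t\in\Z$ are the vertices of a path $\gamma_t\in X$. We call $\gamma_0$ the path \emph{determined by} $F$, and $(\gamma_t|k)_{t\in\Z}$ the \emph{$k$-coding} of $F$.

By induction on $n$, as $t$ runs through an interval of $F_n$ with label $v$, the segment $\gamma_t|n$ runs in increasing order through all the paths from the root to $v$. So $\gamma_t|n$ tells us both the label of the interval containing $t$ and the position of $t$ in it. In other words,
\begin{equation}\label{eq:base}
\text{the $n$-coding of $F$ determines $F_n$.}
\end{equation}
It also follows that $\gamma_{t+1}=T\gamma_t$ if $t$ and $t+1$ share an interval at some level. Otherwise $\gamma_t$ is maximal, $\gamma_{t+1}$ is minimal, and the scheme prescribes how the orbit is continued.

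Every $\gamma\in X^*$ is determined by a scheme with $\gamma_t=T^t\gamma$ for all $t$. If $\gamma\notin X'$, put $s$ and $t$ in the same interval of $F_n$ when $T^s\gamma$ and $T^t\gamma$ coincide from level $n$ on, and label the interval by their common vertex at level $n$. For a boundary path, use single points at all levels.

In \cite{FPS17} a \emph{$\xi$-consistent factoring scheme} is given by the levels $n\geq k$ only, with each interval $I$ recorded by its \emph{basic block} $(\gamma_t|k)_{t\in I}$. Subdividing according to $\tau_{k-1},\dots,\tau_0$ turns it into a scheme in our sense. The path attached to it in \cite{FPS17} is $\gamma_0$, and the extended orbit of that path is $(\gamma_t)$. Our definition is slightly wider, since we allow boundary paths among the $\gamma_t$.

\section{The first three edges determine the path}

Fix a scheme $F$ and a level $n\geq 3$, and write $\tau=\tau_n$. Let $w$ be the two-sided sequence of labels of the intervals of $F_n$, one letter for each interval. The intervals of $F_{n+1}$ cut $w$ into words $\tau(j)$, which we call \emph{tiles}. Since the words $\tau(j)$ are distinct, $F_n$ and the positions of the tiles determine $F_{n+1}$.

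A \emph{domino} is any occurrence in $w$ of one of the two-letter words $\tau(1),\dots,\tau(n)$, whether or not it is a tile. A domino $w_pw_{p+1}$ is \emph{flanked} if $w_{p-1}w_p$ and $w_{p+1}w_{p+2}$ are both dominoes. This property can be read from $w$ alone.

\begin{lem}\label{lem:flank}
For $2\leq j\leq n-1$, a domino $\tau(j)$ is a tile if and only if it is not flanked.
\end{lem}

\begin{proof}
Suppose that the domino is not a tile. Its letters $j-1$ and $j$ differ from $0$ and $n$, so each of them lies in a two-letter tile. These two tiles flank it.

Suppose that it is a tile. Both edges leaving the vertex $j$ of level $n+1$ end at interior vertices, so $F_{n+2}$ joins this tile to an adjacent tile $\tau(j')$ with $j'=j\pm1$. The two tiles use only three consecutive letters, so a domino lying across their junction would be another copy of $\tau(j)$ or of $\tau(j')$. That word would then overlap itself, which is impossible because its two letters are different. So the tile is not flanked.
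\end{proof}

\begin{thm}\label{thm:main}
For every ordering of the Pascal graph, a scheme is determined by its $3$-coding. In particular, if two schemes determine distinct paths, then their $3$-codings are different.
\end{thm}

\begin{proof}
By \eqref{eq:base} the $3$-coding determines $F_3$, and with it the earlier partitions. Suppose that we know $F_n$ for some $n\geq 3$. Lemma \ref{lem:flank} locates all the tiles $\tau(2),\dots,\tau(n-1)$, and this list includes $\tau(2)$ and $\tau(n-1)$ because $n\geq3$. The letter $1$ occurs only in $\tau(1)$ and $\tau(2)$. So each $1$ not yet covered lies in a tile $\tau(1)$, and the word $\tau(1)$ tells us on which side its partner is. In the same way, each $n-1$ not yet covered locates a tile $\tau(n)$. We have now found all the two-letter tiles, and each remaining letter is a tile by itself. Thus we know $F_{n+1}$, and by induction we know $F$.
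\end{proof}

\begin{cor}\label{cor:faithful}
For every ordering, the $3$-coding is one-to-one on the set $X^*$, which has full measure for every invariant probability measure. The $3$-coding of each path in $X^*$ has exactly one factoring scheme.
\end{cor}

\begin{proof}
Each path in $X^*$ is determined by a scheme with the same $3$-coding. Apply Theorem \ref{thm:main} and Proposition \ref{prop:measure}.
\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:faithful} contain Theorem 3.4 and Corollary 3.5 of \cite{FPS17}.

\section{Remarks, examples, questions}

\begin{ex}
Let $\tau_3(1)=01$, $\tau_3(2)=12$, $\tau_3(3)=23$, and let $\tau_4(2)=21$, $\tau_4(3)=32$, $\tau_5(3)=23$. Along an interval labeled $(3,3)$, the labels at level $3$ read $12012312$. Of the three dominoes $12$, only the middle one is flanked, so the first and the last are tiles. The remaining $1$ takes the $0$ and the remaining $2$ takes the $3$. We obtain $12\,|\,01\,|\,23\,|\,12$, and hence the labels $2132$ at level $4$.
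\end{ex}

\begin{rem}
In the proof of Theorem \ref{thm:main}, the tile containing a given letter of $w$ is found from that letter and the three letters on each side of it. The intervals of $F_m$ have length at most $2^{m-1}$, so for $m\geq3$ the segment $\gamma_t|(m+1)$ is determined by the segments $\gamma_s|m$ with $|s-t|\leq 3\cdot 2^{m-1}$. Summing over $m<n$, we see that for every ordering the first $n$ edges of a path are determined by the coordinates of its $3$-coding in the window $[-2^{n+1},2^{n+1}]$.
\end{rem}

\begin{ex}
Because our schemes may contain boundary paths, the number $3$ in Theorem \ref{thm:main} cannot be lowered. Take $\tau_n(j)=(j-1,j)$ whenever $1\leq j\leq n$. There is a scheme whose labels at each level $n\geq2$ read $0^\infty\,1\,n^\infty$, and another whose labels read $0^\infty\,(n-1)\,n^\infty$. They can be aligned to agree at level $2$, but they differ at level $3$.
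\end{ex}

Boundary paths, which are excluded in \cite{FPS17}, turn out to be the only obstruction to using two edges.

\begin{prop}\label{prop:two}
For every ordering, two schemes that contain no boundary path and have the same $2$-coding are equal. In particular, the $2$-coding is one-to-one on $X\setminus X'$.
\end{prop}

\begin{proof}
Let $F$ and $F'$ be two such schemes. Then $F_2=F'_2$ by \eqref{eq:base}, and by the proof of Theorem \ref{thm:main} it is enough to show that $F_3=F'_3$. Write $a,c,b$ for the vertices $(2,0),(1,1),(0,2)$. Let $w$ be the common sequence of labels at level $2$, and let $W(x,y)$ be the word in $a,b,c$ read along an interval labeled $(x,y)$. Put $D_y=W(1,y)$, so that $D_{y+1}$ is $D_yb$ or $bD_y$.

Each two-letter tile of $w$ joins a $c$ to an $a$ or to a $b$, on a side fixed by the ordering. Suppose that $F_3\neq F'_3$. After exchanging the schemes if necessary, some $c$ is joined to a $b$ in $F$ and to an $a$ in $F'$. After reversing time and all the orders if necessary, $w$ reads $acb$ at this place, with $W(2,1)=ac$ and $D_2=cb$.

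In $F'$ this $b$ is a tile by itself. Its path is not a boundary path, so at some level it is joined to an adjacent interval labeled $(1,y)$ with $y\geq2$. That interval cannot be on the left, since it would contain the tile $ac$ and $D_y$ has no $a$. So the word $D_{y+1}=bD_y$ begins at this $b$. Let $m\geq2$ be least such that $D_{m+1}=bD_m$. Then $m\leq y$ and $D_i=cb^{i-1}$ for $2\leq i\leq m$. Hence, starting from our $a$, the sequence $w$ reads
\begin{equation}\label{eq:word}
a\,c\,b^q\,c\,b^{m-1}\qquad\text{for some } q\geq1.
\end{equation}

In $F$ our $c$ lies in an interval labeled $(1,2)$. It is preceded by $a$, so it cannot lie in one labeled $(1,m+1)$. Thus for some $i$ with $2\leq i\leq m$ it lies in an interval labeled $(1,i)$, reading $cb^{i-1}$, which is joined to an adjacent interval $J$ labeled $(2,i-1)$. The word $U=W(2,i-1)$ is a concatenation, in some order, of $ac$ and the words $D_h=cb^{h-1}$ with $2\leq h<i$. Since $U$ does not end with $a$, the interval $J$ is on the right. Since $U$ does not begin with $b$, it starts at the second $c$ in \eqref{eq:word}. So one of $U$ and $cb^{m-1}$ is a prefix of the other. This is impossible, because $U$ contains an $a$ and does not contain $b^{m-1}$.
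\end{proof}

\begin{question}
Frick, Petersen, and Shields asked whether the first edge alone gives an essentially faithful coding for every ordering \cite[Question 7.1]{FPS17}. We do not settle this. By Proposition \ref{prop:two}, only one step remains: for schemes that contain no boundary path, does $F_1$ determine $F_2$?
\end{question}

\end{document}
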